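\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\hh}{\mathrm{h}}

\title{Linear independence of values of minimal solutions\\ of difference equations and Hurwitz continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
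We prove an analogue of the Siegel--Shidlovskii--Beukers theorem for minimal solutions of linear difference systems with polynomial coefficients and a dominant leading term. Outside finitely many classes modulo $\Z$, every relation of bounded degree between the values, defined over a number field of bounded degree, comes from a relation between the functions. Neither a differential equation nor a condition on denominators is assumed. In rank two we bound the number of exceptional classes explicitly. For example, among the $N$ continued fractions $[r^2,(r+N)^2,(r+2N)^2,\ldots]$ with $1\le r\le N$, at most $O(d^3\log 2d)$ are algebraic of degree at most $d$, uniformly in $N$. The transcendence of an individual such number is not proved.
\end{abstract}

\section{Introduction}

A regular continued fraction is called a \emph{Hurwitz continued fraction} when its partial quotients run in turn through the values of finitely many polynomials:
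\[
[P_1(1),\ldots,P_\ell(1),P_1(2),\ldots,P_\ell(2),P_1(3),\ldots].
\]
A.~Hurwitz \cite{Hu} introduced this class in 1896 in connection with Euler's expansion of $e$. Constant polynomials give quadratic numbers. In all other cases one expects a transcendental number.

\medskip

In this article we regard such a number as one value of a meromorphic function, obtained by shifting the argument of the polynomials. This function describes the minimal solution of a linear difference equation. We determine the relations of bounded degree between the values of such solutions, for systems of any rank, at all points outside finitely many classes modulo $\Z$.

\medskip

When $\ell=1$ and $P_1$ has degree one, the continued fraction is a quotient of values of Bessel functions, and C.~L.~Siegel \cite{Si} proved it transcendental. His method grew into the theory of $E$-functions, through the work of A.~B.~Shidlovskii \cite{Sh}, Y.~Andr\'e \cite{An2} and F.~Beukers \cite{Be}. By Beukers' theorem, every relation between the values of a system of $E$-functions at a non-zero, non-singular algebraic point lifts to a relation between the functions. The theory rests on a differential equation and on bounds for the denominators of Taylor coefficients.

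\medskip

When the degree is at least two, no such description is known in general. We refer to \cite{BM,Co} for polynomial continued fractions and their closed forms. The criteria of H.~Davenport and K.~F.~Roth \cite{DR} and of B.~Adamczewski and Y.~Bugeaud \cite{AB} need much faster growth of the partial quotients. Criteria such as \cite{Bu} need repetitions or symmetries. For a number like $[1,4,9,16,\ldots]$ we know of no lower bound for the degree other than the one given by Lagrange's theorem.

\medskip

Finiteness results for algebraic values of meromorphic functions do not apply directly either. The Schneider--Lang theorem \cite{La1} and its refinement by D.~Bertrand \cite{Ber} use a differential equation. The method of E.~Bombieri and J.~Pila \cite{BP} counts values of bounded height. Here the heights of the values are arbitrary.

\medskip

Our approach is Schneider's method, in the form of an interpolation determinant as introduced by M.~Laurent \cite{Lau}. The difference equation produces from one algebraic value a sequence of them, whose $n$-th term has logarithmic height of order $n\log n$. To compensate for these heights we replace the Schwarz lemma by Pad\'e-type approximants built from the convergents. Their degree grows only logarithmically with the degree of the polynomial to be approximated, as in the classical bound for the size of a product of $G$-functions \cite[Chapter I]{An1}. The non-vanishing argument is a difference version of Shidlovskii's lemma at several points (see \cite{BB}). In higher rank we take polynomials in the coefficients of the relation rather than in the functions, a device reminiscent of the graded Pad\'e approximants of G.~V.~Chudnovsky \cite{Ch}.

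\medskip

The results fall short of the transcendence of $[1,4,9,16,\ldots]$. The number of exceptions that we allow grows with the degree, and the proof does not locate them.

\section{Notations and main results}\label{main}

We regard $\Qb$ as a subfield of $\C$. We put $F=\Qb(y)$ and write $\mathcal M$ for the field of meromorphic functions on $\C$. The symbol $\|\cdot\|$ denotes the supremum norm. For a non-zero vector $\bv$ with algebraic coordinates, $\hh(\bv)$ is its absolute logarithmic projective height, formed with the supremum norm at every place. Thus $\hh(\bv\otimes\bw)=\hh(\bv)+\hh(\bw)$.

\begin{definition}\label{def}
Let $s\ge1$. A matrix $G\in\mathrm{M}_{s+1}(\Qb[y])$ with $\det G\neq0$ is \emph{dominant of degree $\kappa$} if
\[
G(y)=\begin{pmatrix}1&*\\0&\mathcal N\end{pmatrix}y^{\kappa}+(\text{terms of lower degree}),
\]
where $\mathcal N$ is a nilpotent $s\times s$ matrix. A \emph{minimal solution} of $G$ is a vector $\bt={}^t(1,\theta_1,\ldots,\theta_s)\in\mathcal M^{s+1}$ such that $\bt(y)$ is proportional to $G(y)\bt(y+1)$, and each $\theta_i(y)$ tends to $0$ as $\operatorname{Re}y\to+\infty$.
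\end{definition}

Every dominant matrix has exactly one minimal solution (Lemma~\ref{exist}). We write $\theta=(\theta_1,\ldots,\theta_s)$. For instance, if $A$ is monic, $B\neq0$ and $\deg B<\deg A$, then
\[
G=\begin{pmatrix}A&1\\B&0\end{pmatrix}\qquad\text{gives}\qquad
\theta_1(y)=\cfrac{B(y)}{A(y)+\cfrac{B(y+1)}{A(y+1)+\cdots}}.
\]

We first state the lifting theorem, which holds in every rank.

\begin{theorem}\label{lift}
Let $G$ be dominant, with minimal solution $\bt$, and let $d,e$ be positive integers. There is a finite set $\mathcal E\subset\Qb$ with the following property. Let $\mathbb K$ be a number field of degree at most $d$, and let $x\in\mathbb K\setminus(\mathcal E+\Z)$ be a point at which $\theta$ has no pole. If $p\in\mathbb K[X_1,\ldots,X_s]$ has degree at most $e$ and $p(\theta(x))=0$, then there is $\mathsf P\in\Qb[y,X_1,\ldots,X_s]$ with
\[
\mathsf P(y,\theta(y))=0\ \text{ identically},\qquad \mathsf P(x,X)=p(X).
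\]
\end{theorem}

Next, in rank two, we bound the number of exceptions independently of the coefficients of $G$.

\begin{theorem}\label{ranktwo}
Let $G\in\mathrm{M}_2(\Q[y])$ be dominant of degree $\kappa$, and put $\lambda=2\kappa-\deg\det G$. Assume $\theta_1\notin\C(y)$. Then the rational numbers at which $\theta_1$ takes an algebraic value of degree at most $d$ lie in at most
\[
2600\,\frac{\kappa^2}{\lambda}\,d^3\log_2(2d)
\]
classes modulo $\Z$.
\end{theorem}

Finally we give two applications to continued fractions.

\begin{theorem}\label{hurwitz}
Let $P_1,\ldots,P_\ell\in\Q[y]$ take positive integer values at the positive integers, and assume $a=\sum_i\deg P_i\ge1$. For positive integers $r,N$ put
\[
\xi_{r,N}=[P_1(r),\ldots,P_\ell(r),P_1(r+N),\ldots,P_\ell(r+N),P_1(r+2N),\ldots].
\]
For all $N$ and $d$, there are at most $1300\,a\,d^3\log_2(2d)$ integers $r$ with $1\le r\le N$ for which $\xi_{r,N}$ is algebraic of degree at most $d$.
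\end{theorem}

\begin{theorem}\label{several}
Let $P_1,\ldots,P_\ell\in\Qb[y]$ have pairwise distinct positive degrees, and let $d,e$ be positive integers. There is a finite set $\mathcal E\subset\Qb$ with the following property. Let $\mathbb K$ be a number field of degree at most $d$, and let $x\in\mathbb K\setminus(\mathcal E+\Z)$ be such that the numbers
\[
[0,P_i(x),P_i(x+1),P_i(x+2),\ldots]\qquad(1\le i\le\ell)
\]
are finite. Then they satisfy no non-zero polynomial relation of degree at most $e$ over $\mathbb K$.
\end{theorem}

\begin{example}
Fix $a\ge2$. By Theorem~\ref{hurwitz}, all but $O(N/(\log N)^2)$ of the $N$ numbers
\[
[r^a,(r+N)^a,(r+2N)^a,\ldots]\qquad(1\le r\le N)
\]
are transcendental or have degree greater than $N^{1/3}/\log N$.
\end{example}

\begin{remark}
The set $\mathcal E$ in Theorem~\ref{lift} cannot be omitted. Let $s=1$, let $\theta_1$ be transcendental, and let $x\neq0$ be algebraic and not a pole. Then $(1-x/y)\theta_1(y)$ comes from another dominant matrix, and it vanishes at $x$.
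\end{remark}

Section~\ref{pade} constructs the approximants. In Section~\ref{nonvan} we introduce the interpolation determinant and show that it can be chosen non-zero. Section~\ref{est} estimates it at all places, and Section~\ref{proofs} contains the proofs of the four theorems.

\section{Pad\'e-type approximation of minimal solutions}\label{pade}

\subsection{Preliminaries}

Assume for the moment that $\mathcal N=0$, which is automatic when $s=1$. Put
\[
\lambda=2\kappa-\deg\det G\ \text{ if }s=1,\qquad\lambda=1\ \text{ if }s\ge2.
\]
In both cases $\lambda\ge1$. For $X\in\C^s$, define $\Phi_y(X)$ by requiring that ${}^t(1,\Phi_y(X))$ be proportional to $G(y)\,{}^t(1,X)$.

For small $\|X\|$ and large $|y|$, the first coordinate of $G(y)\,{}^t(1,X)$ has modulus at least $|y|^\kappa/2$. The rows of $G$ other than the first are $O(|y|^{\kappa-1})$. When $s=1$, the derivative of $\Phi_y$ is $\det G(y)$ divided by the square of that first coordinate. We can therefore fix $0<\rho\le1$, $C\ge1$ and $y_0\ge2C$ such that, for $|y|\ge y_0$, the map $\Phi_y$ is defined on the ball $\|X\|\le\rho$ and satisfies there
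\begin{equation}\label{contract}
\|\Phi_y(X)\|\le\frac{C}{|y|}\le\rho,\qquad
\|\Phi_y(X)-\Phi_y(X')\|\le\eta(y)\|X-X'\|,
\end{equation}
where $\eta(y)=C|y|^{-\lambda}\le1/2$.

Let $\Pi$ be the half-plane $\operatorname{Re}y\ge y_0$. The \emph{convergents} are
\[
\theta^{(k)}(y)=\Phi_y\circ\Phi_{y+1}\circ\cdots\circ\Phi_{y+k-1}(0).
\]
They have norm at most $1$ on $\Pi$ and on the set $|y|\ge k+y_0$. They are vectors of rational functions. A common denominator is the first coordinate $Q_k$ of
\[
G(y)\cdots G(y+k-1)\,{}^t(1,0,\ldots,0),
\]
which has degree $\kappa k$ and no zero in $\Pi$. Since $|y+i|\ge|y|$ for $y\in\Pi$ and $i\ge0$, \eqref{contract} gives
\begin{equation}\label{conv}
\|\theta^{(k')}(y)-\theta^{(k)}(y)\|\le\eta(y)^k\qquad(y\in\Pi,\ k'\ge k).
\end{equation}

For general $\mathcal N$ we use the matrix
\begin{equation}\label{iterate}
G'(y)=s^{-s\kappa}\,G(sy)G(sy+1)\cdots G(sy+s-1).
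\end{equation}
It is dominant, and its nilpotent block is $\mathcal N^s=0$.

\begin{lemma}\label{exist}
Let $G$ be dominant.
\begin{itemize}
\item[{\rm(i)}] $G$ has a unique minimal solution $\bt$, and $\bt(sy)$ is the minimal solution of $G'$.
\item[{\rm(ii)}] Let $\mathcal N=0$. Then $\|\theta-\theta^{(k)}\|\le\eta^k$ on $\Pi$. If $X_n\to0$ and $X_n=\Phi_{x+n}(X_{n+1})$ for large $n$, then $X_n=\theta(x+n)$ for large $n$.
\item[{\rm(iii)}] If $s=1$ and $\det G$ is constant, then $\theta_1\notin\C(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal N=0$. By \eqref{conv} the convergents have a uniform limit $\theta$ on $\Pi$, with the stated error. It satisfies $\theta(y)=\Phi_y(\theta(y+1))$. Hence it tends to $0$, and it extends meromorphically to $\C$. For a sequence as in (ii) and large $n$, \eqref{contract} gives $\|X_n-\theta(x+n)\|\le2^{1-k}$ for every $k$. This proves (ii), and also uniqueness.

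In general, let $\bt'$ be the minimal solution of $G'$ and put $\bt(y)=\bt'(y/s)$. Divide $G(y)\bt(y+1)$ by its first coordinate and replace $y$ by $sy$. The result is again a minimal solution of $G'$, so it equals $\bt'$. Thus $\bt$ is a minimal solution of $G$. Conversely, every minimal solution of $G$ gives one of $G'$. This proves (i).

For (iii), suppose that $\theta_1=p_1/p_0$ with coprime polynomials, so that $\deg p_1<\deg p_0$. Put $\mathbf p={}^t(p_0,p_1)$. As $G$ is invertible over $\C[y]$, we have $G(y)\mathbf p(y+1)=c\,\mathbf p(y)$ with a constant $c$. But the first coordinate of the left side has degree $\kappa+\deg p_0$, and $\kappa\ge1$.
\end{proof}

From here to the end of Section~\ref{est} we assume $\mathcal N=0$.

\begin{lemma}\label{asym}
Let $\Psi\in\C[y,X_1,\ldots,X_s]$ and $\psi(y)=\Psi(y,\theta(y))$. Either $\psi=0$, or there are $\gamma\neq0$ and $j\in\Z$ such that $\psi(y)\sim\gamma y^{j}$ as $y\to\infty$ in $\Pi$.
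\end{lemma}

\begin{proof}
Let $c=\deg_y\Psi$ and $\psi_k=\Psi(y,\theta^{(k)})$. There is $C'$, independent of $k$, such that
\[
|\psi-\psi_k|\le C'|y|^c\eta^k\ \text{ on }\Pi,\qquad |\psi_k|\le C'|y|^c\ \text{ for }|y|\ge k+y_0.
\]
If for some $k$ the rational function $y^{-c}\psi_k$ has order less than $k$ at infinity, then $\psi\sim\psi_k$ and we are done.

Otherwise the Schwarz lemma gives $|y^{-c}\psi_k(y)|\le C'((k+y_0)/|y|)^k$ for all $k$ and $|y|\ge k+y_0$. Taking $k=\lfloor|y|/4\rfloor$, we obtain $|\psi(y)|\le2C'|y|^c2^{-k}$ for large $y\in\Pi$. A function that is holomorphic in a half-plane and decays exponentially in the whole half-plane is zero \cite[\S5.8]{Ti}.
\end{proof}

\subsection{Construction of the approximants}

Substituting $\theta^{(k)}$ for $\theta$ in a polynomial of degree $2^t$ gives a denominator of degree $2^t\kappa k$. The next statement achieves the same precision with a degree linear in $t$.

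\begin{proposition}\label{approx}
Let $t\ge0$ and let $k$ be a positive multiple of $2^t$. There is a polynomial $Q$ of degree $(3t+1)\kappa k$, without zeros in $\Pi$, with the following property. If $\Psi\in\C[y,X]$ has degree at most $c$ in $y$ and total degree at most $2^t$ in $X$, then there is $U\in\C[y]$ with $\deg U\le\deg Q+c$ and
\[
\left|\Psi(y,\theta(y))-\frac{U(y)}{Q(y)}\right|\le C_{\Psi,t}\,|y|^c\,\eta(y)^k\qquad(y\in\Pi).
\]
The constant $C_{\Psi,t}$ does not depend on $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{exist}~(ii) we may replace $\theta$ by $\theta^{(k)}$. Put $k_i=k/2^i$ and $\delta_i=\theta^{(k_{i-1})}-\theta^{(k_i)}$. By \eqref{conv},
\[
\theta^{(k)}=\theta^{(k_t)}+\delta_1+\cdots+\delta_t,\qquad\|\delta_i\|\le\eta^{k_i}.
\]
Expand $\Psi(y,\theta^{(k)})$ into monomials in $y$ and in the coordinates of $\theta^{(k_t)},\delta_1,\ldots,\delta_t$. The coefficients depend only on $\Psi$ and $t$. Discard every monomial that has degree at least $2^i$ in the coordinates of $\delta_i$ for some $i$. Each of these is $O(|y|^c\eta^k)$.

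The remaining monomials have the common denominator
\[
Q=Q_{k_t}^{2^t}\prod_{i=1}^t\bigl(Q_{k_{i-1}}Q_{k_i}\bigr)^{2^i},
\]
whose degree is $\kappa k+3t\kappa k$. Write their sum as $U/Q$. It is $O(|y|^c)$ on $\Pi$, so $\deg U\le\deg Q+c$.
\end{proof}

\section{Non-vanishing of the interpolation determinant}\label{nonvan}

\begin{notation}\label{fibre}
For an $F$-subspace $\mathcal U$ of $F^n$ and $x\in\Qb$, the \emph{fibre} $\mathcal U(x)\subset\Qb^n$ is the set of values at $x$ of the polynomial vectors in $\mathcal U$. Since $\mathcal U\cap\Qb[y]^n$ is a direct summand of $\Qb[y]^n$, we have $\dim\mathcal U(x)=\dim_F\mathcal U$. It follows that $\mathcal U^\perp(x)=\mathcal U(x)^\perp$.
\end{notation}

The vector $\bt$ defines a holomorphic map $x\mapsto[\bt(x)]$ from $\C$ to $\mathbb P^s(\C)$. Call $x$ \emph{regular} if $\det G$ has no zero in $x+\Z$.

An \emph{orbit} is a pair $(x,\bu)$, where $x$ is a regular algebraic number and $\bu\in\Qb^{s+1}$ is a non-zero row vector that annihilates $[\bt(x)]$. Its \emph{field} is generated by $x$, the coordinates of $\bu$ and the coefficients of $G$. We put
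\[
\bu_n=\bu\,G(x)G(x+1)\cdots G(x+n-1).
\]
Then $\bu_n\neq0$, and
\begin{equation}\label{incidence}
\bu_n\,\bt(x+n)=0\qquad\text{for large }n.
\end{equation}

In this section and the next we fix $m\ge1$ orbits $(x_j,\bu_j)$. We assume that their fields have degree at most $d$ and that the $x_j$ are distinct modulo $\Z$. We also fix monomials $M_1,\ldots,M_\mu$ of degree $D$ in $Z=(Z_0,\ldots,Z_s)$, and put
\[
\bw_{j,n}=\bigl(M_1(\bu_{j,n}),\ldots,M_\mu(\bu_{j,n})\bigr).
\]
We make three assumptions, which will be checked in Section~\ref{proofs}.
\begin{itemize}
\item[(A)] There is $B\in\mathrm{M}_\mu(\Qb[y])$ such that, for all $j$ and large $n$, the vectors $\bw_{j,n+1}$ and $\bw_{j,n}B(x_j+n)$ are non-zero and proportional.
\item[(B)] For every non-zero column $\mathbf p\in\Qb[y]^\mu$, more than $m/2$ of the indices $j$ satisfy $\bw_{j,n}\,\mathbf p(x_j+n)\neq0$ for infinitely many $n$.
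\item[(C)] There is a $g\times\mu$ matrix $\Gamma$ over $\C[y,X]$, of degree at most $2^t$ in $X$, such that for all $j$ and large $n$,
\[
\bw_{j,n}=\mathbf c_{j,n}\,\Gamma\bigl(x_j+n,\theta(x_j+n)\bigr),\qquad
\|\mathbf c_{j,n}\|\le n^{O(1)}\|\bw_{j,n}\|,
\]
with rows $\mathbf c_{j,n}\in\C^g$.
\end{itemize}

Let $K$ be an integer tending to infinity. Implied constants may depend on all the data above, but not on $K$. Put
\[
L=\left\lfloor\frac{mK}{2\mu}\right\rfloor,\qquad\nu=\mu L.
\]
We choose a basis $\boldsymbol\beta=(\beta_0,\ldots,\beta_{L-1})$ of the polynomials of degree less than $L$, together with a number $\varepsilon$. If all the $x_j$ are rational, with common denominator $b\ge1$, we take $\beta_i(y)=\binom{by}{i}$ and $\varepsilon=0$. Otherwise we take $\beta_i(y)=y^i$ and $\varepsilon=1$. Consider the $mK$ rows
\[
\bv_{j,n}=\boldsymbol\beta(x_j+n)\otimes\bw_{j,n}\in\Qb^{\nu}\qquad(1\le j\le m,\ K\le n<2K).
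\]

\begin{proposition}\label{rank}
Assume {\rm(A)} and {\rm(B)}. For large $K$, the rows $\bv_{j,n}$ span $\Qb^\nu$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a non-zero $\mathbf p\in\Qb[y]^\mu$ of degree less than $L$ such that $\bw_{j,n}\,\mathbf p(x_j+n)=0$ for all $j$ and $K\le n<2K$.

For $\mathbf q\in F^\mu$ put $(\tau\mathbf q)(y)=B(y)\mathbf q(y+1)$. Let $r\le\mu$ be the largest integer such that $\mathbf p,\tau\mathbf p,\ldots,\tau^{r-1}\mathbf p$ are independent over $F$. Their span $\mathcal U$ is stable under $\tau$, so that
\begin{equation}\label{stable}
B(x)\,\mathcal U(x+1)\subset\mathcal U(x)\qquad(x\in\Qb).
\end{equation}
Let $\Delta(y)$ be a non-zero $r\times r$ minor of these $r$ columns. Then
\[
\deg\Delta\le\mu(L+\mu\deg B)\le\frac{mK}{2}+O(1),
\]
with a constant independent of $\mathbf p$.

Let $K\le n<2K-\mu$. By (A), the row $\bw_{j,n}$ annihilates $(\tau^i\mathbf p)(x_j+n)$ for $0\le i<r$. Suppose $\Delta(x_j+n)\neq0$. Then these vectors span $\mathcal U(x_j+n)$, so $\bw_{j,n}$ annihilates this fibre. By (A), \eqref{stable} and induction, $\bw_{j,n'}$ annihilates $\mathcal U(x_j+n')$ for every $n'\ge n$. In particular it annihilates $\mathbf p(x_j+n')$.

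By (B), this is impossible for at least $(m+1)/2$ indices $j$. Hence $\Delta$ has at least $(m+1)(K-\mu)/2$ distinct zeros. For large $K$ this exceeds its degree.
\end{proof}

We select $\nu$ independent rows $\bv_1,\ldots,\bv_\nu$ among the $\bv_{j,n}$ and put
\[
\Theta=\det(\bv_1,\ldots,\bv_\nu)\neq0.
\]

\section{Estimates}\label{est}

We keep the notation of Section~\ref{nonvan}. We assume (A), (B), (C) and
\begin{equation}\label{small}
\mu\ge4dg.
\end{equation}
Note that $g\ge1$, because $\bw_{j,n}\neq0$. Let $k$ be the largest multiple of $2^t$ with $(3t+1)\kappa gk\le\nu/(4d)$. Thus
\begin{equation}\label{k}
k=\frac{\mu L}{4(3t+1)\kappa dg}+O(1),
\end{equation}
and $k$, $L$ and $\nu$ all have the order of magnitude of $K$.

\begin{lemma}\label{height}
Every row satisfies $\hh(\bv_{j,n})\le(\varepsilon L+2\kappa DK)\log K+O(K)$.
\end{lemma}

\begin{proof}
Multiplication by $G(x_j+i)$ raises the height of a vector by at most $\kappa\log(i+1)+O(1)$. For $n<2K$ this gives
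\[
\hh(\bw_{j,n})\le D\,\hh(\bu_{j,n})\le2\kappa DK\log K+O(K).
\]
If $\varepsilon=1$, then $\hh(\boldsymbol\beta(x_j+n))\le L\log K+O(K)$. If $\varepsilon=0$, the coordinates of $\boldsymbol\beta(x_j+n)$ are integers between $0$ and $2^{b(x_j+n)}$, so its height is $O(K)$.
\end{proof}

The next lemma says that all the rows lie very close to a subspace of small dimension.

\begin{lemma}\label{close}
There are a subspace $V\subset\C^\nu$ and a number $\omega>0$ with
\[
\dim V\le\frac{\nu}{2d}+O(1),\qquad\log\omega=-\lambda k\log K+O(K),
\]
such that every row $\bv_{j,n}$ is at distance at most $\omega\|\bv_{j,n}\|$ from $V$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{approx} to the entries of $\Gamma$. This gives a $g\times\mu$ polynomial matrix $U$, with rows $U_1,\ldots,U_g$, and a common denominator $Q$. Let $V$ be spanned by the coefficient vectors of the $g$ vector polynomials $\boldsymbol\beta(y)\otimes U_i(y)$. By \eqref{small} and the choice of $k$,
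\[
\dim V\le g\bigl(L+(3t+1)\kappa k+O(1)\bigr)\le\frac{\nu}{4d}+\frac{\nu}{4d}+O(1).
\]

For $y=x_j+n$, the vector $\boldsymbol\beta(y)\otimes\mathbf c_{j,n}U(y)/Q(y)$ belongs to $V$. By (C) and Proposition~\ref{approx}, its distance from $\bv_{j,n}$ is at most
\[
K^{O(1)}\eta(y)^k\,\|\boldsymbol\beta(y)\|\,\|\bw_{j,n}\|=K^{O(1)}\eta(y)^k\,\|\bv_{j,n}\|.
\]
Finally $|y|\ge K/2$ and $k=O(K)$, so $\eta(y)^k\le e^{O(K)}K^{-\lambda k}$.
\end{proof}

\begin{proposition}\label{key}
Under {\rm(A)}, {\rm(B)}, {\rm(C)} and \eqref{small}, we have
\[
\frac{\lambda\mu}{8(3t+1)\kappa d^2g}\le\varepsilon+\frac{4\kappa D\mu}{m}.
\]
\end{proposition}

\begin{proof}
Let $\Omega$ be the compositum of the fields of the $m$ orbits. At a finite place of $\Omega$, the absolute value of $\Theta$ is at most the product of the norms of its rows. The product formula therefore gives
\begin{equation}\label{product}
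0\le\sum_{i=1}^\nu\hh(\bv_i)+\frac1{[\Omega:\Q]}\sum_{\sigma:\Omega\to\C}\log\frac{|\sigma\Theta|}{\prod_i\|\sigma\bv_i\|}.
\end{equation}

Let $n_\sigma$ be the number of indices $i$ with $\sigma\bv_i=\bv_i$. Each row has its coordinates in a field of degree at most $d$, so it is fixed by a proportion at least $1/d$ of the embeddings. Hence the mean value of $n_\sigma$ is at least $\nu/d$.

Fix $\sigma$, and take $K$ so large that $\omega<1$. Divide each row $\sigma\bv_i$ by its norm. By Lemma~\ref{close}, each of the $n_\sigma$ fixed rows is then the sum of a vector of $V$ of norm at most $2$ and an error of norm at most $\omega$. Expand the determinant by multilinearity. There are at most $2^\nu$ terms, and a term with more than $\dim V$ rows in $V$ vanishes. Thus
\[
\frac{|\sigma\Theta|}{\prod_i\|\sigma\bv_i\|}\le4^\nu\,\nu!\;\omega^{\,n_\sigma-\dim V}.
\]
This also holds when the exponent is negative.

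The mean value of $n_\sigma-\dim V$ is at least $\nu/(2d)-O(1)$. Inserting this and Lemma~\ref{height} in \eqref{product}, we obtain
\[
\frac{\nu}{2d}\,\lambda k\log K\le\nu(\varepsilon L+2\kappa DK)\log K+O(K^2).
\]
Divide by $\nu L\log K$ and let $K$ tend to infinity. The result follows from \eqref{k} and from $K/L\to2\mu/m$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{lift}}

Let $\mathcal R\subset F^{s+1}$ be the space of rows $R$ with $R\,\bt=0$. We first prove the following linear statement.

\begin{theorem}\label{linear}
Let $G$ be dominant with $\mathcal N=0$, and let $d\ge1$. Consider the orbits $(x,\bu)$ whose field has degree at most $d$ and for which $\bu\notin\mathcal R(x)$. Their points $x$ lie in finitely many classes modulo $\Z$.
\end{theorem}

\begin{proof}
Suppose that there is an infinite set $\mathcal S$ of such orbits whose points are distinct modulo $\Z$. We index these orbits by $x$.

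Put $\mathcal W=\mathcal R^\perp$, a space of columns. If $R\in\mathcal R$, then $R(y-1)G(y-1)\in\mathcal R$. Hence $G(y)w(y+1)\in\mathcal W$ for every $w\in\mathcal W$. Comparing dimensions, we get $G(x)\mathcal W(x+1)=\mathcal W(x)$ for regular $x$. So every orbit in $\mathcal S$ satisfies
\begin{equation}\label{notkill}
\bu_n\,\mathcal W(x+n)\neq0\qquad(n\ge0).
\end{equation}

\medskip\noindent\emph{First step: the ideal of the orbits.}
Let $S=F[Z_0,\ldots,Z_s]$, graded by the degree in $Z$. Let $I_x$ be the ideal spanned by the forms $P$ with $P(x+n,\bu_n)=0$ for all large $n$. It is homogeneous and radical.

Since $S$ is Noetherian, we may replace $\mathcal S$ by an infinite subset for which $I=\bigcap_{x\in\mathcal S}I_x$ is maximal among all such intersections. A form outside $I$ then lies in only finitely many of the $I_x$.

Put $\mu(D)=\dim_F(S/I)_D$. As $\bu_n\neq0$, we have $\mu(D)\ge1$ for all $D$. So $\mu(D)$ agrees for large $D$ with a non-zero polynomial. We put
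\[
\mu=\mu(D),\qquad g=\mu(D)-\mu(D-1),\qquad t=\lceil\log_2\mu\rceil.
\]
Then $g=O(\mu/D)$ and $t=O(\log D)$ as $D\to\infty$. Fix $D\ge2$ so large that
\begin{equation}\label{choiceD}
\mu\ge4dg,\qquad\lambda\mu\ge16(3t+1)\kappa d^2g.
\end{equation}

Choose monomials $M_1,\ldots,M_\mu$ that form a basis of $(S/I)_D$. Each $Z_i^D$ is an $F$-linear combination of them modulo $I$. So the vector $\bw_n=(M_a(\bu_n))_a$ is non-zero for large $n$, for every orbit in $\mathcal S$. Expressing the forms $M_a(ZG(y))$ in the same basis and clearing denominators gives a matrix $B$ as in (A).

\medskip\noindent\emph{Second step: the form $Z\bt$ is not a zero divisor in $(S/I)\otimes_F\mathcal M$.}
A meromorphic function on $\C$ that is algebraic over $\C(y)$ is rational, and $F$ is algebraically closed in $\C(y)$. So $F$ is algebraically closed in $\mathcal M$. As the characteristic is zero, the extension $\mathcal M/F$ is regular. Hence prime ideals of $S$ remain prime in $\mathcal M[Z]$ \cite[Chapter VIII, \S4]{La2}.

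Write $I$ as the intersection of its minimal primes, which are homogeneous. Then $I\mathcal M[Z]$ is the intersection of their extensions. It suffices to show that $Z\bt\notin\mathfrak p\mathcal M[Z]$ for each minimal prime $\mathfrak p$.

Assume the contrary, and let $\mathcal U$ be the space of columns $w\in F^{s+1}$ with $Zw\in\mathfrak p$. Then $\bt\in\mathcal U\otimes_F\mathcal M$. Therefore $\mathcal U^\perp\subset\mathcal R$, that is, $\mathcal W\subset\mathcal U$. Choose a form $P\notin\mathfrak p$ that lies in all the other minimal primes. Then $P\cdot Zw\in I$ for all $w\in\mathcal W$. Evaluate this along an orbit of $\mathcal S$, with $w$ running through a basis of $\mathcal W$. By \eqref{notkill} we get $P(x+n,\bu_n)=0$ for large $n$. Thus $P\in I\subset\mathfrak p$, a contradiction.

\medskip\noindent\emph{Third step: assumption {\rm(C)}.}
Consider multiplication by $Z_0+X_1Z_1+\cdots+X_sZ_s$ from $(S/I)_{D-1}$ to $(S/I)_D$. Write it in monomial bases and clear the denominators in $y$. We obtain a $\mu\times(\mu-g)$ matrix $T(y,X)$ over $\Qb[y,X]$, of degree at most $1$ in $X$. By \eqref{incidence}, for large $n$,
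\[
\bw_n\,T\bigl(x+n,\theta(x+n)\bigr)=0.
\]

By the second step, $T(y,\theta(y))$ has rank $\mu-g$. Reorder the $M_a$ so that the upper square block $T_1$ of $T$ satisfies $\det T_1(y,\theta(y))\neq0$. Let $T_2$ be the lower block, and let $\bw_n''$ consist of the last $g$ coordinates of $\bw_n$. At the point $(x+n,\theta(x+n))$, Cramer's rule gives
\[
(\det T_1)\,\bw_n=\bw_n''\,\Gamma,\qquad
\Gamma=\bigl(-T_2\operatorname{adj}T_1,\ \ (\det T_1)\,\mathrm{Id}_g\bigr).
\]
The matrix $\Gamma$ has degree at most $\mu\le2^t$ in $X$. By Lemma~\ref{asym}, $|\det T_1|\ge n^{-O(1)}$ at that point for large $n$. This proves (C), and it shows that $g\ge1$.

\medskip\noindent\emph{Final step: choice of the orbits.}
We choose distinct $x_1,x_2,\ldots$ in $\mathcal S$ one after another. Suppose that $x_1,\ldots,x_j$ have been chosen. For $J\subset\{1,\ldots,j\}$ put
\[
V_J=S_D\cap\bigcap_{i\in J}I_{x_i}.
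\]
Choose $x_{j+1}$ so that $I_{x_{j+1}}$ contains none of the spaces $V_J$ that differ from $I_D$. By the first step this excludes only finitely many orbits.

With this choice, the dimension of $V_J/I_D$ drops each time a larger index is added to $J$, until it reaches $0$. So $V_J=I_D$ whenever $|J|\ge\mu$. In other words, a form of degree $D$ outside $I$ lies in fewer than $\mu$ of the $I_{x_j}$. Hence the first $m$ orbits satisfy (B) as soon as $m\ge2\mu$.

Proposition~\ref{key} and \eqref{choiceD} now give $2\le1+4\kappa D\mu/m$. This is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
By Lemma~\ref{exist}~(i) we may replace $G$ by the matrix \eqref{iterate} and $x$ by $x/s$. So we may assume $\mathcal N=0$. The tensor power $G^{\otimes e}$ is then dominant with zero nilpotent block, and its minimal solution is $\bt^{\otimes e}$.

Write $p(X)=\bu\cdot{}^t(1,X)^{\otimes e}$ with a row $\bu$ over $\mathbb K$. We may assume $\bu\neq0$. If $x$ is regular, then $(x,\bu)$ is an orbit for $G^{\otimes e}$, and the degree of its field is bounded in terms of $d$ and $G$. By Theorem~\ref{linear}, outside finitely many classes we have $\bu=R(x)$ for a polynomial row $R$ with $R\,\bt^{\otimes e}=0$. Take $\mathsf P(y,X)=R(y)\cdot{}^t(1,X)^{\otimes e}$.
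\end{proof}

\subsection{Proof of Theorem~\ref{ranktwo}}

At most $2\kappa$ classes are not regular. Let $x_1,\ldots,x_m$ be regular rational numbers, distinct modulo $\Z$, at which $\theta_1$ takes algebraic values of degree at most $d$. The rows $\bu_j=(-\theta_1(x_j),1)$ define orbits whose fields have degree at most $d$.

Choose $t$ with $4d\le2^t<8d$. Put $\mu=2^t$ and $D=\mu-1$, and use all the monomials $Z_0^iZ_1^{D-i}$ with $0\le i\le D$. Then (A) holds with the $D$-th symmetric power of $G$. By \eqref{incidence}, for large $n$ the vector $\bw_{j,n}$ is a non-zero multiple of
\[
\bigl((-\theta_1(x_j+n))^i\bigr)_{0\le i\le D}.
\]
The multiplier is its first coordinate, so (C) holds with $g=1$. Since $\theta_1$ is meromorphic on $\C$ and not rational, it is transcendental over $\C(y)$. Lemma~\ref{asym} then gives (B), with all $m$ indices.

We apply Proposition~\ref{key} with $\varepsilon=0$. As $D<8d$ and $3t+1\le10\log_2(2d)$, we get
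\[
m\le32(3t+1)\,d^2D\,\frac{\kappa^2}{\lambda}\le2560\,\frac{\kappa^2}{\lambda}\,d^3\log_2(2d).
\]
Finally $\lambda\le2\kappa$, so the number of non-regular classes is at most $4\kappa^2/\lambda$. \qed

\subsection{Proof of Theorem~\ref{hurwitz}}

Put
\[
H(y)=\begin{pmatrix}P_1(Ny)&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}P_\ell(Ny)&1\\1&0\end{pmatrix}.
\]
This matrix has degree $a$ and determinant $\pm1$. Its leading coefficient $H_\infty$ is singular, has non-negative entries, and has a positive upper left entry. So its trace $\gamma$ is positive, and there is $T\in\mathrm{GL}_2(\Q)$ with $T^{-1}H_\infty T=\operatorname{diag}(\gamma,0)$. The matrix $G=\gamma^{-1}T^{-1}HT$ is dominant, with $\kappa=a$ and $\lambda=2a$. By Lemma~\ref{exist}~(iii), its function $\theta_1$ is not rational.

Let $x=r/N$ and $z_n=[1:\xi_{r+nN,N}^{-1}]$. Then $z_n=H(x+n)z_{n+1}$. The vectors $H_\infty\,{}^t(1,u)$ with $0\le u\le1$ are bounded away from $0$. Hence $z_n$ tends to the image of $H_\infty$, which means that $T^{-1}z_n\to[1:0]$. By Lemma~\ref{exist}~(ii), $T^{-1}z_n=[\bt(x+n)]$ for large $n$. Since every point is regular, this also holds for $n=0$.

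So $\theta_1(r/N)$ is the image of the irrational number $\xi_{r,N}$ under an element of $\mathrm{GL}_2(\Q)$, and the two numbers generate the same field. The numbers $r/N$ with $1\le r\le N$ are distinct modulo $\Z$. Theorem~\ref{ranktwo} gives the result, because $\kappa^2/\lambda=a/2$. \qed

\subsection{Proof of Theorem~\ref{several}}

Put $a_i=\deg P_i$ and
\[
H_i(y)=\begin{pmatrix}P_i(y)&1\\1&0\end{pmatrix},\qquad
\vartheta_i(y)=[0,P_i(y),P_i(y+1),\ldots].
\]
Up to a constant factor $H_i$ is dominant, with minimal solution ${}^t(1,\vartheta_i)$. Likewise $H_1\otimes\cdots\otimes H_\ell$ is dominant up to a constant factor. The coordinates of its minimal solution are the products of distinct $\vartheta_i$.

We apply Theorem~\ref{lift} to this tensor product. Outside finitely many classes, a non-zero relation between the $\vartheta_i(x)$ lifts to a non-zero relation between the $\vartheta_i$ over $\Qb[y]$. So the theorem follows from the next lemma.

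\begin{lemma}
The functions $\vartheta_1,\ldots,\vartheta_\ell$ are algebraically independent over $\C(y)$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that every proper subfamily is independent. By Lemma~\ref{exist}~(iii) we have $\ell\ge2$.

Let $Y_1,\ldots,Y_\ell$ be columns of two variables each. Call a non-zero polynomial $\mathsf Q\in\C[y,Y]$, homogeneous in each $Y_i$, \emph{invariant} if
\[
\mathsf Q\bigl(y,H_1(y)Y_1,\ldots,H_\ell(y)Y_\ell\bigr)=c\,\mathsf Q(y+1,Y)
\]
for some $c\in\C^*$. With $H_i^{(n)}(y)=H_i(y)\cdots H_i(y+n-1)$, this implies
\begin{equation}\label{inv}
\mathsf Q\bigl(y,H_1^{(n)}Y_1,\ldots,H_\ell^{(n)}Y_\ell\bigr)=c^n\,\mathsf Q(y+n,Y).
\end{equation}

An invariant of positive degree in $Y$ vanishes at $Y_i={}^t(1,\vartheta_i(y))$. Indeed, put $Y_i={}^t(1,0)$ in \eqref{inv} and divide by the powers of the denominators of the $n$-th convergents. The value of $\mathsf Q$ at these convergents is then $O(|y|^{\deg_y\mathsf Q-n})$. By Lemma~\ref{exist}~(ii) the same holds at the $\vartheta_i$, for every $n$. Lemma~\ref{asym} gives the claim. By our assumption on subfamilies, an invariant of positive degree in $Y$ must therefore involve every $Y_i$.

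The relations between the $\vartheta_i$ over $\C[y]$ are the multiples of one irreducible polynomial. Let $\mathsf P$ be its homogenization, of degree $e_i\ge1$ in $Y_i$. The substitution $(y,Y_i)\mapsto(y-1,H_i(y-1)Y_i)$ is an automorphism of $\C[y,Y]$ that preserves homogeneous relations. So $\mathsf P$ is invariant.

If some $e_i\ge2$, the discriminant of $\mathsf P$ with respect to $Y_i$ is non-zero. It is an invariant of positive degree that does not involve $Y_i$, which is impossible. So all the $e_i$ equal $1$, and $\mathsf P={}^tY_1\,\mathsf B\,Y_2$ for a $2\times2$ matrix $\mathsf B$ in the remaining variables. Since $\mathsf P$ is irreducible, $\det\mathsf B\neq0$. This determinant is an invariant that does not involve $Y_1$, which forces $\ell=2$.

Now \eqref{inv} reads ${}^tH_1^{(n)}(y)\,\mathsf B(y)\,H_2^{(n)}(y)=c^n\mathsf B(y+n)$. The matrix $H_i^{(n)}$ and its inverse have degree $a_in$. Solving for each of the two matrices in turn gives $a_1n=a_2n+O(1)$. This contradicts $a_1\neq a_2$.
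\end{proof}

\end{document}
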